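# Optimal exponents in the product inequalities for Lipschitz simplicial volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** For complete Riemannian manifolds of dimensions $m$ and $n$, we improve the constant $1$ in the product inequality for Lipschitz simplicial volume to $\sqrt{(m+1)(n+1)/(m+n+1)}$. For a product of total dimension $N$, the known bounds on $\|\prod M_i\|/\prod\|M_i\|$ are $1$ and a multinomial coefficient $B$. We prove the bounds $e^{-3N/4}B^{1/4}$ and $\pi^NB^{1/2}$, and we show that both exponents are optimal. There are no curvature hypotheses, and the results are new already for closed manifolds.

## 1. Introduction

Manifolds are smooth, connected, oriented, without boundary and of positive dimension, unless stated otherwise. Coefficients are real. For a complete Riemannian manifold $M$, we write $\|M\|$ for its *Lipschitz simplicial volume*. This is the infimum of the $\ell^1$-norms of locally finite fundamental cycles whose simplices are uniformly Lipschitz. For closed $M$ it is the ordinary simplicial volume.

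For manifolds $M_1,\dots,M_k$ of dimensions $m_1,\dots,m_k$, with $k\ge2$, put
$$N=m_1+\dots+m_k,\qquad B=\frac{N!}{m_1!\cdots m_k!}.$$
In lower bounds we set $0\cdot\infty=0$. In upper bounds we assume that every $\|M_i\|$ is finite.

### Previous results

To my knowledge, the best general estimates so far are
$$\prod_i\|M_i\|\ \le\ \|M_1\times\dots\times M_k\|\ \le\ B\prod_i\|M_i\|.\tag{1}$$
Gromov [G] proved them for closed manifolds. The lower bound was extended to complete manifolds of non-positive curvature by Löh and Sauer [LS], and to curvature bounded above by Strzałkowski [S]. Franceschini [F] proved (1), as well as the proportionality principle, without curvature assumptions.

Better constants are known for special factors. Bucher proved that $\|\Sigma\times\Sigma'\|=\frac32\|\Sigma\|\|\Sigma'\|$ for closed surfaces [B1], and improved the lower bound for closed manifolds when one factor is a surface [B2]. Heuer and Löh [HL] extended the first result to the product of a surface with any two-dimensional homology class.

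### New results

**Theorem A.** *For all complete Riemannian manifolds $M$ and $M'$, of dimensions $m$ and $n$,*
$$\|M\times M'\|\ \ge\ \sqrt{\frac{(m+1)(n+1)}{m+n+1}}\ \|M\|\,\|M'\|.$$

The constant is always greater than $1$, and it tends to infinity with $\min(m,n)$. So the product inequality of [G, LS, S, F] is strict whenever both factors have finite positive simplicial volume. I do not claim that this constant is optimal, or that it improves Bucher's constants for a closed surface factor.

With more factors the improvement is much larger.

**Theorem B.** *For all complete Riemannian manifolds $M_1,\dots,M_k$,*
$$e^{-3N/4}\,B^{1/4}\prod_i\|M_i\|\ \le\ \|M_1\times\dots\times M_k\|\ \le\ \pi^N B^{1/2}\prod_i\|M_i\|.$$

For example, if $\dim M=m$ and $0<\|M\|<\infty$, there are constants $c,C>0$ with
$$c\,k^{m/4}\le\|M^k\|^{1/k}\le C\,k^{m/2}\qquad\text{for all }k.$$
In particular, $\|M^k\|$ grows superexponentially. Inequality (1) gives only $c\le\|M^k\|^{1/k}\le Ck^m$.

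**Theorem C.** *Both exponents in Theorem B are optimal. More precisely, put $N=mk$.*

1. *For every closed hyperbolic manifold $M$ of dimension $m\ge3$ and every $k$,*
$$\|M^k\|\ge\Big(\frac{m-1}{\pi\sqrt m}\Big)^N\sqrt{N!}\ \operatorname{vol}(M)^k.$$
2. *There is an absolute constant $C$ with the following property. For every even $m\ge4$ and every sufficiently large $k$, there is a closed $m$-manifold $M$, depending on $k$, with $\|M\|>0$ and*
$$\|M^k\|\le(CN\log N)^{N/4}\,\|M\|^k.$$

For factors of a fixed dimension $m$ we have $\log B\sim N\log N$ as $k\to\infty$. Thus, for each even $m\ge4$,
$$\inf\frac{\|\prod M_i\|}{\prod\|M_i\|}=B^{1/4+o(1)},\qquad \sup\frac{\|\prod M_i\|}{\prod\|M_i\|}=B^{1/2+o(1)},$$
where the $M_i$ range over complete $m$-manifolds with $0<\|M_i\|<\infty$.

The lower bounds use Gromov's duality method and, as in [B1, B2], the alternated cup product. The new step is to estimate this product in Euclidean norms, by identifying it with a wedge product.

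## 2. The norm of an alternated cup product

Let $V$ be a finite-dimensional Euclidean space, identified with its dual. Give $\Lambda V$ the inner product for which the increasing wedge monomials in an orthonormal basis are orthonormal.

**Lemma 2.1.** *If $\alpha\in\Lambda^pV$ and $\beta\in\Lambda^qV$, with $p,q\ge1$, then*
$$|\alpha\wedge\beta|\le\Big(\frac{(p+q)^{p+q}}{p^pq^q}\Big)^{1/4}|\alpha|\,|\beta|.$$

For fixed $p$, a bound of this order in $q$ follows from known estimates for fermionic reduced density matrices [C, V]. We need the explicit dependence on both degrees.

*Proof.* Put $n=p+q$ and let $\psi\in\Lambda^nV$ be a unit vector. For $0\le j\le n$, take a singular value decomposition of the bilinear form $(u,v)\mapsto\langle\psi,u\wedge v\rangle$ on $\Lambda^{n-j}V\times\Lambda^jV$. This gives orthonormal families $(u_{ja})_a$, $(v_{ja})_a$ and singular values $\sigma_{ja}$, with
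$$\langle\psi,u_{ja}\wedge v_{jb}\rangle=\sigma_{ja}\delta_{ab}.$$
It suffices to prove $\sigma_{qa}^4\le n^n/(p^pq^q)$.

We work in $\Lambda(V\oplus V)$. Write $u'$ and $u''$ for the images of $u\in\Lambda V$ under the two inclusions. Let $R$ be the isometry induced by the rotation
$$x'\mapsto cx'+sx'',\qquad x''\mapsto cx''-sx'\qquad(x\in V,\ c^2+s^2=1).$$
The diagonal map $V\to V\oplus V$ is adjoint to the sum map. Therefore
$$R\psi'=\sum_{j,a}c^{n-j}s^j\sigma_{ja}\,u_{ja}'\wedge v_{ja}'',\qquad
R\psi''=\sum_{j,b}c^{n-j}(-s)^j\sigma_{jb}\,u_{jb}''\wedge v_{jb}'.$$
In the product of these two sums, the terms of bidegree $(n,n)$ are those with the same $j$ in both factors. For such terms,
$$u_{ja}'\wedge v_{ja}''\wedge u_{jb}''\wedge v_{jb}'=(-1)^{jn+j(n-j)}(u_{ja}\wedge v_{jb})'\wedge(u_{jb}\wedge v_{ja})''.$$
This sign is $(-1)^j$, and it cancels the sign in $(-s)^j$. Hence
$$1\ \ge\ \langle R(\psi'\wedge\psi''),\psi'\wedge\psi''\rangle=\sum_{j,a}c^{2(n-j)}s^{2j}\sigma_{ja}^4.$$
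All terms are non-negative. Take $c^2=p/n$ and $s^2=q/n$, and keep a single term with $j=q$. ∎

Define
$$\kappa=\kappa(m_1,\dots,m_k)=B\left(\frac1{N+1}\prod_{i=1}^k\frac{m_i+1}{\binom N{m_i}}\right)^{1/2}\left(\frac{\prod_{i<k}m_i^{m_i}}{(N-m_k)^{N-m_k}}\right)^{1/4}.$$
For $k=2$ this is the constant in Theorem A. In general $\prod(m_i+1)\ge N+1$, and each of the numbers
$$\prod_i\binom N{m_i},\qquad\frac{(N-m_k)^{N-m_k}}{\prod_{i<k}m_i^{m_i}}$$
is at most $N^N/\prod m_i!\le e^NB$. Consequently
$$\kappa\ge e^{-3N/4}B^{1/4}.\tag{2}$$

Let $\operatorname{Alt}$ denote the signed average over permutations of the vertices. It commutes with boundaries and coboundaries.

**Proposition 2.2.** *Let $f_i$ be an alternating simplicial $m_i$-cocycle on the simplex with vertices $0,\dots,N$, for $i=1,\dots,k$. Then*
$$|\operatorname{Alt}(f_1\cup\dots\cup f_k)(0,\dots,N)|\le\kappa^{-1}\prod_i\|f_i\|_\infty.$$

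*Proof.* Let $e_0,\dots,e_N$ be the standard basis of $\mathbb R^{N+1}$. Put $\eta=\sum e_a$ and $V=\eta^\perp$. To an alternating $m$-cocycle $f$ associate
$$\Phi=m!\sum_{a_0<\dots<a_m}f(a_0,\dots,a_m)\,e_{a_0}\wedge\dots\wedge e_{a_m}.$$
The cocycle equation says that $\eta\wedge\Phi=0$. So $\Phi=\eta\wedge\alpha$ for some $\alpha\in\Lambda^mV$, that is,
$$f(a_0,\dots,a_m)=\frac1{m!}\sum_j(-1)^j\alpha(e_{a_0},\dots,\widehat{e_{a_j}},\dots,e_{a_m}).\tag{3}$$
Moreover,
$$|\alpha|^2=\frac{|\Phi|^2}{N+1}\le\frac{(m!)^2}{N+1}\binom{N+1}{m+1}\|f\|_\infty^2=\frac{(m!)^2}{m+1}\binom Nm\|f\|_\infty^2.\tag{4}$$

Let $\alpha_i$ correspond to $f_i$, and expand $(f_1\cup\dots\cup f_k)(a_0,\dots,a_N)$ using (3). Each term evaluates $\alpha_1\otimes\dots\otimes\alpha_k$ on a list of $N$ of the arguments, in their original order, possibly with repetitions. A term with a repetition omits at least two arguments, so alternation kills it. For each $j$, exactly one term omits only $a_j$, and its coefficient is $(-1)^j/\prod m_i!$.

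The alternation of $\alpha_1\otimes\dots\otimes\alpha_k$ is $B^{-1}\alpha_1\wedge\dots\wedge\alpha_k$. We obtain
$$\operatorname{Alt}(f_1\cup\dots\cup f_k)(0,\dots,N)=\frac1{N!}(\eta\wedge\alpha_1\wedge\dots\wedge\alpha_k)(e_0,\dots,e_N).$$
The absolute value of this number is $\frac{\sqrt{N+1}}{N!}|\alpha_1\wedge\dots\wedge\alpha_k|$.

The forms $\alpha_1\wedge\dots\wedge\alpha_{k-1}$ and $\alpha_k$ have complementary degrees in $V$. By the Hodge star and Cauchy–Schwarz, the norm of their wedge product is at most the product of their norms. Applying Lemma 2.1 to the other $k-2$ products gives
$$|\alpha_1\wedge\dots\wedge\alpha_k|\le\left(\frac{(N-m_k)^{N-m_k}}{\prod_{i<k}m_i^{m_i}}\right)^{1/4}\prod_i|\alpha_i|.$$
Now apply (4). ∎

## 3. The lower bounds

Give $\Delta^q\subset\mathbb R^{q+1}$ its standard metric, and let $S_q^L(M)$ be the set of $L$-Lipschitz singular $q$-simplices. Faces and vertex permutations of such simplices are again $L$-Lipschitz. Thus $\ell^1(S^L_*(M))$ is a chain complex. Its chains need not be locally finite.

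If $\dim M=m$, then $I_M(\sigma)=\int\sigma^*d\mathrm{vol}_M$ is a bounded alternating cocycle on $S_m^L(M)$, by Stokes' theorem for Lipschitz maps.

Suppose that $c$ is a locally finite Lipschitz cycle with $|c|_1<\infty$ and $[c]=t[M]$. The integral of a compactly supported $m$-form over $c$ is $t$ times its integral over $M$. Apply this to cutoffs of the volume form and use dominated convergence. We get
$$I_M(c)=t\operatorname{vol}(M),\tag{5}$$
and $\operatorname{vol}(M)<\infty$ if $t\ne0$. Compare [LS, Proposition 4.4].

The next lemma is a simple form of Franceschini's pseudostraightening [F].

**Lemma 3.1.** *Let $M$ be a complete $m$-manifold and $z\in\ell^1(S_m^L(M))$ a cycle. There is a locally finite Lipschitz cycle $z'$ with $|z'|_1\le|z|_1$ and $I_M(z')=I_M(z)$.*

*Proof.* By Nash's theorem, embed $M$ in some $\mathbb R^d$ as a Riemannian submanifold. Choose an open neighbourhood $U$ of $M$ and a smooth retraction $\rho:U\to M$ with $\|d\rho\|\le2$. Fix $o\in M$. For each integer $j\ge0$, choose $\epsilon_j\in(0,1]$ so that $U$ contains the closed Euclidean $\epsilon_j$-neighbourhood of the compact set $\{x\in M:d_M(o,x)\le j+1+2L\}$.

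For $\sigma\in S_q^L(M)$ with $q\le m$, let $j(\sigma)$ be the integer part of the distance from $o$ to the first vertex of $\sigma$. For given $q$ and $j$, these simplices form a totally bounded set in the uniform metric, by Arzelà–Ascoli. Choose a finite $\epsilon_j/(2m+1)$-net in this set. Assign to each $\sigma$ a net point $\hat\sigma$ within that distance.

We define maps $r\sigma:\Delta^q\to\mathbb R^d$, compatible with faces, by induction on $q$. For $q=0$, put $r\sigma=\hat\sigma$. For $q>0$, the maps already assigned to the facets glue to a map $g$ on $\partial\Delta^q$. If $b$ is the barycentre of $\Delta^q$ and $y=(1-t)b+tx$ with $x\in\partial\Delta^q$, put
$$r\sigma(y)=\hat\sigma(y)+t\,\big(g(x)-\hat\sigma(x)\big).$$
Then
$$\|r\sigma-\sigma\|_\infty\le2\|\hat\sigma-\sigma\|_\infty+\|g-\sigma|_{\partial\Delta^q}\|_\infty.$$
By induction, $\|r\sigma-\sigma\|_\infty\le\max_\tau\epsilon_{j(\tau)}$, where $\tau$ ranges over all faces of $\sigma$, including $\sigma$. For each such $\tau$, the image of $\sigma$ lies within distance $j(\tau)+1+2L$ of $o$. Hence the linear homotopy from $\sigma$ to $r\sigma$ stays in $U$.

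The cone on a bounded Lipschitz map is Lipschitz, with controlled constant. So $\operatorname{Lip}(r\sigma)$ is bounded in terms of $L$ and $m$. Composing the linear homotopies with $\rho$ gives uniformly Lipschitz homotopies $H_\sigma$ in $M$ from $\sigma$ to $\sigma'=\rho\circ r\sigma$. They are compatible with faces.

The simplex $\sigma'$ stays within bounded distance of $\sigma$, and it depends only on the net points $\hat\tau$ of the faces of $\sigma$. So the set of all $\sigma'$ is locally finite. Replace each $\sigma$ in $z$ by $\sigma'$ and collect coefficients. This gives a locally finite Lipschitz cycle $z'$ with $|z'|_1\le|z|_1$.

By Stokes' theorem, $I_M(\sigma')-I_M(\sigma)=h(\partial\sigma)$ for the bounded cochain $h(\tau)=\pm\int H_\tau^*d\mathrm{vol}_M$. Therefore $I_M(z')=I_M(z)$. ∎

**Theorem 3.2.** *For complete Riemannian manifolds $M_1,\dots,M_k$,*
$$\|M_1\times\dots\times M_k\|\ge\kappa(m_1,\dots,m_k)\prod_i\|M_i\|.$$

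*Proof.* We may assume that every $\|M_i\|$ is positive. Choose finite numbers $a_i$ with $0<a_i\le\|M_i\|$. Let $c$ be a locally finite $L$-Lipschitz fundamental cycle of $M=\prod M_i$ with $|c|_1<\infty$. If no such cycle exists for any $L$, there is nothing to prove. By (5), all the volumes are finite.

Lemma 3.1 and (5) show that
$$|I_{M_i}(z)|\le\frac{\operatorname{vol}(M_i)}{a_i}|z|_1$$
for every cycle $z\in\ell^1(S^L_{m_i}(M_i))$. By Hahn–Banach, there is a cochain $f_i$ on $S^L_{m_i}(M_i)$ that agrees with $I_{M_i}$ on these cycles and satisfies $\|f_i\|_\infty\le\operatorname{vol}(M_i)/a_i$. It vanishes on boundaries, so it is a cocycle. Since $I_{M_i}$ is alternating, we may replace $f_i$ by its alternation.

Use the Alexander–Whitney cross product of cochains. We claim that every cycle $y\in\ell^1(S_N^L(M))$ satisfies
$$(f_1\times\dots\times f_k)(y)=(I_{M_1}\times\dots\times I_{M_k})(y)=I_M(y).\tag{6}$$

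For the first equality, fix bounded cocycles in all positions except the $i$-th. The functional $g\mapsto(\cdots\times g\times\cdots)(y)$ is evaluation on a chain $z\in\ell^1(S^L_{m_i}(M_i))$. By the Leibniz rule it vanishes on coboundaries of bounded cochains, so $z$ is a cycle. We may therefore replace the $f_i$ by the $I_{M_i}$ one at a time.

For the second equality, let $\mathrm{AW}$ and $\mathrm{EZ}$ be the Alexander–Whitney and shuffle maps. Fubini's theorem gives
$$I_{M_1}\times\dots\times I_{M_k}=I_M\circ\mathrm{EZ}\circ\mathrm{AW}.$$
There is a natural simplicial chain homotopy from $\mathrm{EZ}\circ\mathrm{AW}$ to the identity. It sends a simplex $(\sigma_1,\dots,\sigma_k)$ to the image, under $\sigma_1\times\dots\times\sigma_k$, of a fixed finite affine chain. Its composite with $I_M$ is therefore bounded on $S^L_{N-1}(M)$. This proves (6).

Apply (6) to $y=\operatorname{Alt}(c)$, and apply Proposition 2.2 to each simplex of $c$:
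$$\prod_i\operatorname{vol}(M_i)=I_M(c)=\operatorname{Alt}(f_1\times\dots\times f_k)(c)\le\frac{|c|_1}{\kappa}\prod_i\frac{\operatorname{vol}(M_i)}{a_i}.$$
Thus $|c|_1\ge\kappa\prod a_i$. Let $a_i$ increase to $\|M_i\|$. ∎

This proves Theorem A and, by (2), the lower bound in Theorem B. For few factors, $\kappa$ is better than (2). For instance, Stirling's formula gives $\kappa(m,m,m)^{1/m}\to\sqrt{32/27}$. So the gain over (1) is exponential in the dimension already for three factors.

## 4. The upper bound

We use chains dual to Whitney forms, in the spirit of Gromov's smoothing technique [G]. Let $P$ be a compact oriented $q$-manifold, possibly with corners, and let $(\lambda_v)$ be a finite smooth partition of unity on $P$. Define a formal chain of ordered tuples by
$$W(P,\lambda)=\sum_{v_0,\dots,v_q}\Big(\int_P\lambda_{v_0}\,d\lambda_{v_1}\wedge\dots\wedge d\lambda_{v_q}\Big)(v_0,\dots,v_q).$$
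Then
$$\partial W(P,\lambda)=W(\partial P,\lambda|_{\partial P}).\tag{7}$$
Indeed, deleting $v_j$ for $j\ge1$ contributes zero, because $\sum d\lambda_v=0$. Deleting $v_0$ gives the coefficient $\int_Pd\lambda_{v_1}\wedge\dots\wedge d\lambda_{v_q}$, and Stokes' theorem yields (7).

Now let $P=\Delta^{q_1}\times\dots\times\Delta^{q_k}$, with barycentric coordinates $x^i_a$. For a vertex $v=(a_1,\dots,a_k)$ of $P$, put $\lambda_v=\prod_ix^i_{a_i}$. Reading tuples of vertices as affine simplices, we obtain a chain $W(P)$ in $P$.

This partition of unity restricts to the corresponding one on each face. By (7),
$$\sigma_1\otimes\dots\otimes\sigma_k\longmapsto(\sigma_1\times\dots\times\sigma_k)_*W(P)$$
is a natural chain map. By acyclic models, it is naturally chain homotopic to the shuffle map. The map and the homotopy are supported in the products of the images of the $\sigma_i$, so both extend to locally finite chains.

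Thus locally finite Lipschitz fundamental cycles of the $M_i$ give such a cycle of the product, and
$$\Big\|\prod_iM_i\Big\|\le|W(P)|_1\prod_i\|M_i\|,\qquad P=\prod_i\Delta^{m_i}.\tag{8}$$

To estimate $|W(P)|_1$, fix an interior point $x\in P$. Choose a random vertex $v$ with probabilities $\lambda_v(x)$, and put $X=d\log\lambda_v(x)$. The components of $X$ in the different factors are independent and have mean zero. Hence $\mathbb E(X\otimes X)$ is the product Fisher metric
$$g=\bigoplus_i\sum_a\frac{(dx^i_a)^2}{x^i_a}.$$
Let $X_1,\dots,X_N$ be independent copies of $X$. In affine coordinates, Cauchy–Binet gives $\mathbb E\det(X_1,\dots,X_N)^2=N!\det g$. Therefore
$$|W(P)|_1\le\int_P\mathbb E\,|\det(X_1,\dots,X_N)|\,dx\le\sqrt{N!}\ \operatorname{vol}(P,g).$$

Let $S^m_+$ be the non-negative orthant of the unit $m$-sphere. The substitution $x_a=u_a^2$ shows that $\operatorname{vol}(P,g)=\prod_iw_{m_i}$, where
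$$w_m=2^m\operatorname{vol}(S_+^m)=\frac{\pi^{(m+1)/2}}{\Gamma((m+1)/2)}\le\frac{\pi^m}{\sqrt{m!}}.\tag{9}$$
The last inequality follows by induction from $w_1=\pi$, $w_2=2\pi$ and $w_{m+2}=2\pi w_m/(m+1)$.

Thus $|W(P)|_1\le\pi^N\sqrt B$. With (8), this completes the proof of Theorem B. ∎

## 5. The exponent 1/2 is optimal

We use the barycentric straightening of Lafont and Schmidt [LaS], keeping track of the constants. We need the following inequality of Besson, Courtois and Gallot [BCG, Appendix B]. If $m\ge3$ and $H$ is a positive definite symmetric $m\times m$ matrix of trace $1$, then
$$\frac{(\det H)^{1/2}}{\det(I-H)}\le\Big(\frac{\sqrt m}{m-1}\Big)^m.\tag{10}$$

Let $\nu_x$ be the visual probability measure of $x\in\mathbb H^m$, and let $b_\theta$ be a Busemann function of $\theta\in\partial\mathbb H^m$. Given $x_0,\dots,x_q\in\mathbb H^m$ and $u\in S_+^q$, put $\mu_u=\sum u_a^2\nu_{x_a}$. Let $\beta(u)$ be the minimum point of $\int b_\theta\,d\mu_u(\theta)$. This function is proper and has positive definite Hessian. So $\beta:S^q_+\to\mathbb H^m$ is smooth. The construction is equivariant under isometries and compatible with faces.

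At $\beta(u)$, put $H=\int db_\theta\otimes db_\theta\,d\mu_u$. This is positive definite and has trace $1$. Differentiate the equation $\int db_\theta\,d\mu_u=0$, using $\operatorname{Hess}b_\theta=I-db_\theta\otimes db_\theta$. Cauchy–Schwarz gives
$$|\langle(I-H)\,d\beta(\xi),w\rangle|=2\Big|\sum_au_a\xi_a\int db_\theta(w)\,d\nu_{x_a}\Big|\le2|\xi|\,\langle Hw,w\rangle^{1/2}.$$
Hence $\|H^{-1/2}(I-H)\,d\beta\|\le2$. By (10), the form $\beta^*d\mathrm{vol}$ is at each point a wedge of $m$ covectors of length at most $2\sqrt m/(m-1)$.

Let $M$ be a closed hyperbolic $m$-manifold. Identify $S_+^q$ with $\Delta^q$ by squaring coordinates. Straighten a simplex of $M^k$ by lifting it and applying the construction in each factor. This chain map does not increase the $\ell^1$-norm, and geodesic homotopies make it chain homotopic to the identity.

By Hadamard's inequality and (9), each straightened $N$-simplex has volume at most
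$$\Big(\frac{2\sqrt m}{m-1}\Big)^N\operatorname{vol}(S^N_+)\le\Big(\frac{\pi\sqrt m}{m-1}\Big)^N\frac1{\sqrt{N!}}.$$
Integrating the volume form over a straightened fundamental cycle proves Theorem C(1). ∎

## 6. The exponent 1/4 is optimal

For a homology class $\alpha$, write $\|\alpha\|$ for its singular $\ell^1$-seminorm. The main step is the following.

**Proposition 6.1.** *There is an absolute constant $C$ such that, for every sufficiently large $N=2\ell$, there are a finite connected simplicial complex $Y$ and a class $\alpha\in H_2(Y;\mathbb Q)$ with $\|\alpha\|>0$ and*
$$\|\alpha^{\times\ell}\|\le(CN\log N)^{N/4}\,\|\alpha\|^\ell.$$

We first construct an efficient fundamental cycle of a symplectic torus, all of whose triangles have small symplectic area. We then pass to a branched cover of the resulting complex, on which the symplectic class has small norm in singular cohomology.

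Let $T=\mathbb R^N/10\mathbb Z^N$, with symplectic form $\omega=\sum_{j=1}^\ell dx_j\wedge dy_j$. Put
$$\varepsilon=16\sqrt{(\log N)/N},\qquad C_1=16e^6.$$
For points of $T$ at distance less than $5$, their difference means the shortest difference vector.

### 6.1. A partition of unity

**Lemma 6.2.** *For large $N$, there are a finite set $V\subset T$ and a smooth partition of unity $(\lambda_v)_{v\in V}$ on $T$ such that:*

1. *$\sum_v|\nabla\lambda_v|\le C_1N$ everywhere;*
2. *if $y\in\operatorname{supp}\lambda_v\cap\operatorname{supp}\lambda_{v'}$, then $|v-y|\le2$ and $|\omega(v-y,v'-y)|\le2\varepsilon$.*

*Proof.* Put $n=N^2$ and $r=1+6/N\le2$. Write $D(x,t)$ for a closed ball. Let $V$ be a homogeneous Poisson process in $T$ with an expected number $n$ of points in each unit ball.

For $x\in T$, form a graph on $V\cap D(x,r)$ by joining $v$ and $v'$ when $|\omega(v-x,v'-x)|>\varepsilon$. Let $S_x$ be the set of isolated vertices that lie in $D(x,1)$. We claim that, with probability at least $1-e^{-cn}$ for an absolute constant $c>0$,
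$$|V\cap D(x,r)|\le2e^6n\qquad\text{and}\qquad|S_x|\ge n/4.\tag{11}$$

Since $r^N\le e^6$, Poisson tail bounds give the first inequality, and also $|V\cap D(x,1)|\ge n/2$, outside an event of probability exponentially small in $n$.

Now condition on $|V\cap D(x,r)|=h\le2e^6n$. These $h$ points are independent and uniform in the ball. A uniform unit vector $\theta\in\mathbb R^N$ satisfies $\mathbb P(|\theta_1|>t)\le2e^{-Nt^2/2}$. So, given the position of one point, another point is joined to it with probability at most
$$2e^{-N\varepsilon^2/32}=2N^{-8}.$$
By removing leaves one at a time, a given forest with $j$ edges occurs with probability at most $(2N^{-8})^j$. A graph with at least $n/4$ non-isolated vertices contains a forest with $j=\lceil n/8\rceil$ edges. This has probability at most $(2h^2N^{-8})^j\le e^{-n/8}$ for large $N$. The claim follows.

Let $X\subset T$ be the grid of spacing $N^{-2}$. It is $1/N$-dense and has $(10N^2)^N=e^{o(n)}$ points. We can therefore fix $V$ so that (11) holds for all $x\in X$. Put
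$$X_v=\{x\in X:v\in S_x\},\qquad\varphi_v(y)=\max\{0,\,2-N\,d(y,X_v)\},$$
with $\varphi_v=0$ if $X_v$ is empty.

Given $y\in T$, choose $x\in X$ within $1/N$ of $y$. Then $\sum_v\varphi_v(y)\ge|S_x|\ge n/4$. Every $v$ with $y\in\operatorname{supp}\varphi_v$ lies in $D(x,r)$. Hence, almost everywhere,
$$\sum_v\Big|\nabla\frac{\varphi_v}{\sum_u\varphi_u}\Big|\le\frac{2\sum_v|\nabla\varphi_v|}{\sum_u\varphi_u}\le\frac{4e^6nN}{n/4}=C_1N.$$
Define $\lambda_v$ by convolving $\varphi_v/\sum_u\varphi_u$ with a smooth probability density supported in $D(0,1/N)$. This preserves the gradient bound, so (1) holds.

For (2), choose $x\in X_v$ with $|x-y|\le3/N$. Both $v$ and $v'$ lie within $1+3/N$ of $y$, so $v'\in D(x,r)$. Since $v\in S_x$,
$$|\omega(v-y,v'-y)|\le|\omega(v-x,v'-x)|+|\omega(x-y,v'-v)|\le\varepsilon+12/N\le2\varepsilon.\qquad∎$$

### 6.2. A simplicial model

We regard a simplicial complex $K$ as the simplicial set of ordered tuples that span a simplex, with repetitions allowed. The power $K^\ell$ is the product simplicial set. Its $q$-simplices are $\ell$-tuples of ordered $q$-simplices of $K$. Cross products of chains are shuffle products.

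**Lemma 6.3.** *For large $N=2\ell$, there are a finite connected complex $K$, an alternating simplicial $2$-cocycle $f$ on $K$ with $\|f\|_\infty\le3\varepsilon$, and a rational $2$-cycle $a$ with $f(a)=1$, such that $a^{\times\ell}$ is homologous in $K^\ell$ to a cycle of norm at most $(C_1N)^N/\ell!$.*

*Proof.* For points of $\mathbb R^N$, put $f(u,v,w)=\frac12\omega(v-u,w-u)$. This is the integral of $\omega$ over the affine triangle. It is affine in each variable, and for every $y$,
$$2f(u,v,w)=\omega(u-y,v-y)+\omega(v-y,w-y)+\omega(w-y,u-y).\tag{12}$$

Let $\mathcal K$ be the following abstract complex with vertex set $T$. A finite set is a simplex if it has a lift to $\mathbb R^N$ of diameter at most $4$ on whose triples $|f|\le3\varepsilon$. Such a lift is unique up to translation. So ordered simplices of $\mathcal K$ are affine singular simplices of $T$, and $f$ is a cocycle on $\mathcal K$ representing $\omega$.

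This inclusion induces an isomorphism $H_*(\mathcal K)\cong H_*(T)$. Indeed, $\mathcal K$ contains all sufficiently small affine simplices. It also contains every affine simplex whose vertices lie in the convex hull of one of its simplices. It is therefore preserved by barycentric subdivision and by the associated chain homotopy. Surjectivity and injectivity follow by subdividing cycles and bounding chains, and then replacing small singular simplices by affine ones. By the Künneth theorem, $H_*(\mathcal K^\ell)\cong H_*(T^\ell)$ as well.

Let $z=W(T,\lambda)$, with $\lambda$ from Lemma 6.2. It is a cycle by (7). It lies in $\mathcal K$ by Lemma 6.2(2) and (12). Hadamard's inequality gives
$$|z|_1\le\int_T\Big(\sum_v|\nabla\lambda_v|\Big)^N\le(C_1N)^N\operatorname{vol}(T).$$

To identify its class, put $F(y)=y+\sum_v\lambda_v(y)(v-y)$. This map $T\to T$ is homotopic to the identity. In local lifts, $dF=\sum_v(v-v_0)\,d\lambda_v$ for any $v_0$. Hence
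$$\int_zd\mathrm{vol}=\int_T\sum_{v_0,\dots,v_N}\frac{\det(v_1-v_0,\dots,v_N-v_0)}{N!}\,\lambda_{v_0}\,d\lambda_{v_1}\wedge\dots\wedge d\lambda_{v_N}=\int_TF^*d\mathrm{vol}=\operatorname{vol}(T).$$
So $[z]=[T]$.

Let $T_j\subset T$ be the $(x_j,y_j)$-torus. Choose a rational cycle $a$ in $\mathcal K$ representing $\frac1{100\ell}\sum_j[T_j]$. Then $f(a)=1$.

Let $A$ be the finite group generated by permutations of the pairs $(x_j,y_j)$, negation of any one pair, and simultaneous negation of all the $y_j$. It acts on $\mathcal K$, and $g^*\omega=\chi(g)\omega$ for a character $\chi:A\to\{\pm1\}$. The projection
$$\Pi=\frac1{|A|}\sum_{g\in A}\chi(g)\,g_*$$
vanishes on $H_0(T)$ and $H_1(T)$. Its image in $H_2(T)$ is $\mathbb R[a]$. By the Künneth theorem, $\Pi^{\otimes\ell}$ maps $H_{2\ell}(T^\ell)$ into $\mathbb R[a]^{\times\ell}$.

Let $\operatorname{diag}:T\to T^\ell$ be the diagonal. Evaluating on $\omega^{\times\ell}$ and using $\int_T\omega^\ell=\ell!\operatorname{vol}(T)$, we find
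$$\Pi^{\otimes\ell}\operatorname{diag}_*[z]=\ell!\operatorname{vol}(T)\,[a]^{\times\ell}.$$
The left side is represented by a signed average over $A^\ell$ of images of $z$. This is a cycle in $\mathcal K^\ell$ of norm at most $|z|_1$. Divide by $\ell!\operatorname{vol}(T)$.

The resulting homology involves only finitely many simplices. So it takes place in $K^\ell$ for some finite connected subcomplex $K\subset\mathcal K$ containing $a$. ∎

### 6.3. A branched cover with a transfer map

We use the following theorem of Otto [O1, O2]. If $G$ is generated by a set $E$ and $J\subset E$, write $G[J]$ for the subgroup generated by $J$.

**Theorem (Otto).** *Let $G_0$ be a finite group generated by a set $E$ of involutions, and let $r\ge2$. There is a finite group $G$, generated by involutions indexed by $E$, with a homomorphism $G\to G_0$ preserving the generators, that has no coset cycles of length $d$ for $2\le d\le r$. Here a coset cycle is a sequence $(g_i,J_i)_{i\in\mathbb Z/d}$, with $g_i\in G$ and $J_i\subset E$, such that for all $i$,*
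$$g_{i+1}\in g_iG[J_i],\qquad g_iG[J_{i-1}\cap J_i]\cap g_{i+1}G[J_i\cap J_{i+1}]=\varnothing.$$

The next construction follows Otto's hypergraph covers. We need, in addition, a transfer map of norm one on all powers.

**Lemma 6.4.** *For every finite connected complex $K$ there are a finite connected complex $Y$ and a simplicial map $p:Y\to K$ with the following properties.*

1. *Pairwise adjacent vertices of $Y$ span a simplex.*
2. *Let $3\le d\le6$. In every cyclic sequence of $d$ vertices of $Y$ whose consecutive terms are equal or adjacent, some three consecutive terms span a simplex.*
3. *To each ordered simplex $\tau$ of $K$ one can assign a rational convex combination $t(\tau)$ of its lifts to $Y$, compatibly with faces and degeneracies.*

*Proof.* Let $\mathcal C$ be the set of simplices of $K$, and let $E$ be the set of all transpositions of $\mathcal C$. Apply Otto's theorem to $G_0=\operatorname{Sym}(\mathcal C)$ with $r=6$. The resulting group $G$ acts on $\mathcal C$ on the right.

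Call the cosets $gG[J]$ *special*. The absence of coset cycles of length two gives $G[J]\cap G[J']=G[J\cap J']$. So non-empty intersections of special cosets are special. We also have:

$(*)$ If $3\le d\le6$ and $(Q_i)_{i\in\mathbb Z/d}$ are special cosets whose consecutive terms meet, then some three consecutive terms have a common point.

Otherwise, choosing $g_i\in Q_{i-1}\cap Q_i$ would give a coset cycle.

It follows that pairwise intersecting special cosets have a common point. Indeed, intersect the first coset with each of the others. The resulting special cosets meet pairwise by the case $d=3$ of $(*)$, so we can use induction.

For a vertex $v$ of $K$, let $G_v\le G$ be generated by the generators $(C\,C')$ with $v\in C\cap C'$. Fix $C_0\in\mathcal C$. Form a complex whose vertices are the pairs
$$(v,gG_v)\qquad\text{with }v\in C_0g.$$
This condition depends only on the coset, because $G_v$ preserves the set of simplices containing $v$. A set of vertices is a simplex when their cosets have a common point.

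Let $Y$ be a connected component of this complex, and put $p(v,gG_v)=v$. The map $p$ is simplicial, since a common point $g$ places all the relevant vertices $v$ in $C_0g$. The preceding observations give (1) and (2).

For $C\in\mathcal C$, let $\Omega_C$ be the set of $g\in G$ such that $C_0g=C$ and the simplex $\{(v,gG_v):v\in C\}$ lies in $Y$. Suppose that distinct simplices $C$ and $C'$ meet. Then right multiplication by the generator $(C\,C')$ is a bijection $\Omega_C\to\Omega_{C'}$. It preserves $gG_v$ for every $v\in C\cap C'$. Since $K$ is connected, every $\Omega_C$ is non-empty.

For an ordered simplex $(v_0,\dots,v_q)$ contained in $C$, define
$$t(v_0,\dots,v_q)=\frac1{|\Omega_C|}\sum_{g\in\Omega_C}\big((v_0,gG_{v_0}),\dots,(v_q,gG_{v_q})\big).$$
The bijections show that this is independent of $C$. Compatibility with faces and degeneracies follows. ∎

Properties (1) and (2) make $Y$ a $7$-large complex in the sense of Januszkiewicz and Świątkowski [JS]. The following is a combinatorial Gauss–Bonnet argument for such complexes.

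**Lemma 6.5.** *Let $Y$ satisfy (1) and (2), and let $h$ be an alternating simplicial $2$-cocycle on $Y$. Then*
$$|h(\alpha)|\le14\,\|h\|_\infty\,\|\alpha\|\qquad\text{for all }\alpha\in H_2(Y;\mathbb Q).$$

*Proof.* Assume $\|h\|_\infty\le1$. Let $S$ be a closed connected oriented surface of genus $g$, triangulated as a simplicial complex with $F$ faces and mapped simplicially to $Y$. We prove $|h(S)|\le28g$ by lexicographic induction on $(g,F)$.

Suppose first that three pairwise adjacent vertices of $S$ do not span a face. Cut along their $3$-cycle and cap off with two triangles. The map extends by (1), and the contributions of the two caps cancel. If the cycle is non-separating, the genus decreases. If it is separating, we obtain two surfaces, each with fewer than $F$ faces, whose genera sum to $g$. In both cases induction applies.

Now suppose that there is no such triple. There are three cases.

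* *Some vertex has degree $3$.* Then $S$ is the boundary of a tetrahedron, and $h(S)=0$ by (1) and the cocycle identity.
* *Some vertex $v$ has degree $d\in\{4,5,6\}$.* Non-consecutive vertices of its link are non-adjacent in $S$. Remove the open star of $v$. Using (2) repeatedly, triangulate the resulting $d$-gon by diagonals so that each triangle maps to a simplex of $Y$. This is a simplicial triangulation of $S$ with $F-2$ faces. By (1), the image of each new triangle spans a simplex together with the image of $v$. So the cocycle identity shows that $h(S)$ is unchanged, and induction applies.
* *All degrees are at least $7$.* Then $2-2g\le3F/7-F/2$, so $|h(S)|\le F\le28g$.

The seminorm of a rational class can be computed with rational cycles. After scaling, consider an integral singular $2$-cycle of norm $F$. Glue the sides of its $F$ triangles in cancelling pairs. This gives a closed oriented surface, possibly disconnected, that maps to $Y$ and represents the class of the cycle.

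A component made of $F_j$ triangles has $F_j\ge2$ and $2-2g_j\ge1-F_j/2$. Hence $g_j\le F_j/2$. By simplicial approximation and the bound above, $h$ takes a value of absolute value at most $28\sum g_j\le14F$ on this class. ∎

*Proof of Proposition 6.1.* Take $K,f,a$ from Lemma 6.3 and $Y,p,t$ from Lemma 6.4. Put $\alpha=[t(a)]$. Since $p_*t$ is the identity, $(p^*f)(\alpha)=1$. Lemma 6.5 gives
$$\|\alpha\|\ge\frac1{42\varepsilon}.$$

Apply $t$ in each coordinate of a simplex of $K^\ell$ and expand multilinearly. This defines a chain map $C_*(K^\ell)\to C_*(Y^\ell)$ of norm at most one. It commutes with shuffle products, because $t$ commutes with degeneracies. Each simplex of the simplicial set $Y^\ell$ is a single singular simplex of the topological product. Thus $\|\alpha^{\times\ell}\|\le(C_1N)^N/\ell!$.

Using $\ell!\ge(\ell/e)^\ell$ and $N=2\ell$, we conclude that
$$\frac{\|\alpha^{\times\ell}\|}{\|\alpha\|^\ell}\le\Big(\frac{42\,e\,C_1^2\,\varepsilon N^2}{\ell}\Big)^\ell=(CN\log N)^{N/4}$$
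for an absolute constant $C$. ∎

### 6.4. Proof of Theorem C(2)

Let $m=2q\ge4$ and $\ell=qk$, and take $Y$ and $\alpha$ from Proposition 6.1. We pass to a manifold as in [HL].

By Thom's theorem [T], there are an integer $r>0$, a closed oriented smooth $m$-manifold $M$, and a map $g:M\to Y^q$ with $g_*[M]=r\,\alpha^{\times q}$. Since $m\ge4$ and $\pi_1(Y^q)$ is finitely presented, surgeries on $0$- and $1$-spheres make $M$ connected and $g$ an isomorphism on fundamental groups. They do not change $g_*[M]$.

Gromov's mapping theorem [G] says that a map inducing an isomorphism on fundamental groups preserves the $\ell^1$-seminorm on homology. Apply it to $g$ and to $g^{\times k}$. With the classical inequality $\|\alpha^{\times q}\|\ge\|\alpha\|^q$, this gives
$$\|M\|\ge r\,\|\alpha\|^q>0,\qquad\|M^k\|=r^k\,\|\alpha^{\times\ell}\|.$$
Proposition 6.1 now yields $\|M^k\|\le(CN\log N)^{N/4}\|M\|^k$. ∎
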